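# Genus-zero open Gromov–Witten invariants lie in a number field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschi and Hugtenburg defined real-valued genus-zero open Gromov–Witten invariants for weakly unobstructed Lagrangians in arbitrary closed symplectic manifolds. They expected the invariants to be rational, or algebraic in the presence of local systems. We prove that the invariants of any point-like bounding cochain lie in a single number field, and that they are rational for rational homology spheres. No monotonicity or regularity is assumed, and the bounding cochain may have arbitrary complex coefficients.

## 1. Introduction

Let $(X^{2n},\omega)$ be a closed connected symplectic manifold and $L\subset X$ a closed connected relatively spin Lagrangian. Theorem A of [HH] associates invariants $\mathrm{OGW}_{\beta,k,\ell}\colon W^{\otimes\ell}\to\mathbb R$ to a weak bounding pair over $W\subset\hat H^*(X,L)$. It extends work of Fukaya [Fu] and Solomon–Tukachinsky [ST1, ST2].

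These invariants are integrals of differential forms over spaces with boundary, so the definition gives no arithmetic information. The authors of [HH] write that one would expect them to be rational, or algebraic when $L$ carries a local system. Fukaya raised the rationality question for his invariant in [Fu]. Walcher [Wa] predicted irrational algebraic values from mirror symmetry.

### Previous results

The best results I know replace the de Rham construction by a different one, under extra geometric hypotheses.

- Iacovino [Ia] defines rational invariants for Maslov-zero Lagrangians in Calabi–Yau threefolds.
- Chen [Ch] defines a geometric analogue of the invariants of [ST1] over any ring, under positivity conditions on $c_1$ and the Maslov class. She sketches a virtual extension.
- Haney [Ha] defines a Morse-theoretic potential under regularity hypotheses, which hold for monotone Lagrangians and in the setting of [ST1]. It takes values in the field of definition of the bounding cochain. Under those hypotheses it gives rational invariants for rational homology spheres and certain real loci.

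### New results

We allow more general coefficients than [HH]. Let $\Pi$ be a quotient of $H_2(X,L;\mathbb Z)$ through which $\omega$ and the Maslov class $\mu$ factor. Let $\chi\colon H_1(L;\mathbb Z)\to\mathbb C^\times$ be a local system. A disc of class $\beta$ is weighted by $\chi(\partial\beta)Q^{[\beta]}$, with $[\beta]\in\Pi$.

For a field $\Bbbk\subset\mathbb C$ put $R_\Bbbk=\Lambda_\Bbbk[[s,t]]$. Here $\Lambda_\Bbbk$ is the Novikov ring of classes in $\Pi$ with $\omega\ge0$, the $t_i$ are coordinates on $W$ for a basis $\Gamma_i$, and $s$ is a finite set of boundary parameters. Put $R=R_{\mathbb C}$. Let $R^{cl}$ be the closed subalgebra generated by the $t_i$ and the classes coming from $H_2(X)$.

Write $\mathcal A$ for differential forms. A *weak bounding pair* consists of $b\in\mathcal A(L;R)$ of degree 1 and a closed $\gamma\in\mathcal A(X;R^{cl})$ of degree 2, both of positive valuation. It satisfies $\int_L\gamma=0$, $[\gamma]=\sum t_i\Gamma_i$, and $\mathfrak m_0^{b,\gamma}=c_0\cdot1$ for some $c_0\in R$. It is *point-like* if there is a single parameter $s$ and $\int_Lb=s$.

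Up to signs and factorials, the invariants are the coefficients of a potential $\overline\Omega(b,\gamma)$. If $[L]\ne0$ in $H_n(X;\mathbb R)$, the potential lies in $R/R^{cl}$. If $[L]=0$, it lies in $R$ and depends on a class $C\in H_{n+1}(X,L)$ with $\partial C=[L]$.

We take $C$ and the $\Gamma_i$ to be rational. For $\Gamma_i$ this means that its image in $H^*(X)$ is rational and, when $[L]=0$, that $\int_C\Gamma_i\in\mathbb Q$.

**Theorem 1.** *Let $(b,\gamma)$ be a weak bounding pair. Let $\Bbbk\subset\mathbb C$ be a field containing the values of $\chi$ and the coefficients of $\int_Lb$.*

*(a) All open Gromov–Witten invariants of $(b,\gamma)$ lie in one finite extension of $\Bbbk$.*

*(b) If $L$ is a rational homology sphere and $b$ is point-like, they lie in $\Bbbk$.*

*(c) Fix $\chi$, $W$, $\int_Lb$ and $\varepsilon>0$. On weak bounding pairs of valuation at least $\varepsilon$, the potential $\overline\Omega$ takes only finitely many values.*

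*(d) If $[L]=0$ and $g\in\operatorname{Aut}(\mathbb C)$, then $g\overline\Omega(b,\gamma)$ is the potential of a weak bounding pair $(b',\gamma')$ for the local system $g\circ\chi$, with $\int_Lb'=g\int_Lb$.*

For the point-like pairs of [HH, Theorem A] we may take $\Bbbk=\mathbb Q$. Rational homology spheres always admit such pairs ([ST1, Theorem 2], [HH, §3.3]). Hence **the invariants of every relatively spin Lagrangian rational homology sphere, in every closed symplectic manifold, are rational**. For general $L$, I prove algebraicity and do not decide whether irrational values occur.

Theorem 1 follows from a statement that needs no bounding cochain. Let $x$ and $z$ be rational coordinates on $H^*(L)[1]$ and $H^*(X)[2]$. Let $\Psi(x,z)$ be the de Rham disc potential transferred to cohomology, defined in (7).

**Theorem 2.** *For every $L$ there are a series $\Psi^{\mathbb Q}$ with rational coefficients and an invertible formal substitution $x\mapsto\varphi(x,z)$ such that*
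$$\Psi(x,z)=\Psi^{\mathbb Q}(\varphi(x,z),z)+N(z).$$
*The series $N$ involves only classes from $H_2(X)$, and it vanishes if $[L]=0$.*

The usual obstacle is that cyclically symmetric multisections need not be transverse on fibre products over $L$. We avoid it by carrying out the homotopy transfer on the Kuranishi charts before perturbing. All boundary faces then become direct products, and the obstacle disappears.

I use several known ideas: tree-level effective actions [Co, Fu], propagators represented by chains (compare [KT]), multisections [FO], outer collars [FOOO], and Moser's trick.

## 2. The geometric input

We use the charts constructed in [HH1, HH2] and summarised in [HH, §§2–3]. This section states exactly which properties are used.

### Charts and systems

A *chart* $K=(T,E,\mathfrak s,\eta,U)$ consists of:

- an orbifold with corners $T$, an orbibundle $E$ with section $\mathfrak s$, and an orientation of $TT\oplus E$;
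- a Thom form $\eta$ of $E$;
- a closed, fibrewise star-shaped set $U\subset E$, proper over $T$ and containing $\operatorname{supp}\eta$, with $\mathfrak s^{-1}(U)$ compact.

Put $\operatorname{vdim}K=\dim T-\operatorname{rk}E$. A chart may have finitely many *legs*. A boundary leg is a map $T\to L$ that is a submersion on every stratum. An interior leg is a smooth map $T\to X$. Products and transverse fibre products of charts carry the product data.

A *reduction* $K'\to K$, between charts of equal virtual dimension, consists of a map $\pi\colon T'\to T$ that is locally a projection $O\times\mathbb R^j\to O$, and a splitting $E'=\pi^*E\oplus E^\perp$ with $\mathfrak s'=(\pi^*\mathfrak s,\tau)$. It must commute with the legs. Define $\iota\colon\pi^*E\to E'$ by $\iota(q,e)=(e,\tau(q))$, and let $\mathrm{pr}\colon\pi^*E\to E$ be the projection. We require:

- **(R1)** $\mathrm{pr}$ maps $\iota^{-1}(U')$ properly into $U$.
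- **(R2)** $\mathrm{pr}_*\iota^*\eta'=m\eta$ for some $m\in\mathbb Q$, called the *degree*.

The examples are finite coverings and the maps undoing a stabilisation or group enlargement. Reductions are preserved by composition and by fibre product with another chart.

A *system* is a groupoid of charts with finite automorphism groups. Its isomorphisms may permute legs and change orientations. It carries the following isomorphism-invariant structure.

- **(S1)** The normalised boundary of each member is divided into finitely many open and closed *faces*. Each face has a reduction to a product of one or more members, or to a fibre product $K_1\times_LK_2$ of members.
- **(S2)** At a codimension-two corner, apply the reduction of one face and then the reduction of the resulting face of a factor. The composite does not depend on which face is taken first, up to isomorphisms and reordering of factors.

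### Formal sums

A chart with $k$ boundary and $\ell$ interior legs defines a function
$$\langle K\rangle(b;\gamma)=\pm\int_T\mathfrak s^*\eta\wedge\bigwedge_{i=1}^k ev_i^*b\wedge\bigwedge_{j=1}^\ell ev_j^*\gamma .$$
Here $b$ and $\gamma$ have total degrees 1 and 2, with coefficients in any commutative dg algebra. Signs follow the Koszul rule for inputs in $\mathcal A(L)[1]$ and $\mathcal A(X)[2]$ and outputs shifted by $3-n$. Thus $Q^\beta K$ has degree $n-3+\mu(\beta)+k+2\ell-\operatorname{vdim}K$. A prime denotes the derivative in $b$.

We use formal rational sums of charts, modulo isomorphism with these signs. Let $\partial K$ be the sum of the targets of the faces of $K$, weighted by their degrees. Stokes' theorem says that $K\mapsto\langle K\rangle$ is a chain map. We discard terms $M\times K$ in which $M$ is a closed manifold of positive dimension with no legs. All integrals below vanish on such terms.

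A *kernel* is a chart with two boundary legs and no others. By pull–push, a kernel $\kappa$ defines an operator $\kappa^\sharp$ from functionals $\langle v,\cdot\rangle_L$ to forms on $L$. It has degree $n+1-\operatorname{vdim}\kappa$ and satisfies $(\partial\kappa)^\sharp=[d,\kappa^\sharp]$. We orient the diagonal $\Delta$ so that $\Delta^\sharp\langle v,\cdot\rangle_L=-v$.

Suppose $\kappa$ is a sum of kernels invariant under exchanging the two legs. Let $(K_1,K_2)_\kappa$ be the sum of $K_1\times_L\kappa\times_LK_2$ over all choices of a boundary leg on each $K_i$. Orient it so that Fubini's theorem identifies its function with the contraction $\langle K_1\rangle'(\kappa^\sharp\langle K_2\rangle')$. This pairing is graded symmetric, and $\partial$ obeys the Leibniz rule in all three arguments.

### What we take from [HH]

**(I1)** The cubical cobordisms $\mathcal K^\square_\Gamma$ defining the disc operations, their iterated faces, and the charts $L\times_X\mathcal K^{sph}$ form a system. The sphere charts $\mathcal K^{sph}$ have no boundary, and their output evaluation map is a submersion [HH, §§2.3, 3.1].

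**(I2)** Let $\mathbf M_{disc}$ and $\mathbf M_{sph}$ be the rational sums of charts defining $\mathfrak q^{b,\gamma}_{-1,0}-\frac12\langle db,b\rangle_L$ and $\mathfrak q^\gamma_{\emptyset,0}$. They have finitely many terms with $\omega(\beta)+k+\ell$ bounded, and
$$\partial\mathbf M_{disc}+\tfrac12(\mathbf M_{disc},\mathbf M_{disc})_\Delta=\pm L\times_X\mathbf M_{sph}.$$
This is the cancellation of faces that proves the structure equations in [HH, §3.2].

**(I3)** The operations have the cyclic symmetry, energy zero and fundamental class properties of [HH, §3.2]. We also use the fundamental class property for spheres, which has the same proof by forgetful maps.

The summary in [HH, §2.3] states (S1) and the pushforward condition (R2). It does not display (R1) and (S2), which I take as part of the construction. Condition (R1) is the convention that Thom forms are supported in compatible small disc bundles. The invariants do not depend on the Thom system [HH, §4.2]. Condition (S2) says that the face maps of a cube commute: they forget framings and perturbation terms that have become redundant. In the regular setting of [ST1, ST2], where $E=0$, both conditions are immediate.

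### The action functional

We use the following consequence of the work of Thom and Conner–Floyd [Th, CF].

**(B)** For a closed manifold $Y$, there are closed oriented manifolds $Y_i\to Y$ representing a basis of $H_*(Y;\mathbb Q)$. Any such collection freely generates $MSO_*(Y)\otimes\mathbb Q$ over $MSO_*\otimes\mathbb Q$.

Suppose $[L]=0$. By (B), we can represent $C$ by a rational sum of compact manifolds mapping to $X$, with boundary $L$ up to discarded terms. Add the charts $C\times_X\mathcal K^{sph}$ and the factors of their faces to the system. They have no codimension-two corners. Put $\mathbf M=\mathbf M_{disc}\mp C\times_X\mathbf M_{sph}$ and $\mathbf N=0$.

If $[L]\neq0$, put $\mathbf M=\mathbf M_{disc}$ and $\mathbf N=\pm L\times_X\mathbf M_{sph}$.

In both cases $\mathbf M$ has degree zero, $\mathbf N$ has no boundary legs, and
$$\partial\mathbf M+\tfrac12(\mathbf M,\mathbf M)_\Delta=\mathbf N.\tag{1}$$
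Put $I=\langle\mathbf M\rangle$ and $S(b;\gamma)=\frac12\langle db,b\rangle_L+I(b;\gamma)$. Then $\overline\Omega=\pm S$, modulo $R^{cl}$ when $[L]\ne0$ ([HH, §3.4], [ST2, Remark 4.12]). By (I3),
$$\mathfrak m_0^{b,\gamma}=db-\Delta^\sharp I'(b;\gamma),\qquad \mathfrak m_0^{b,\gamma+c}=\mathfrak m_0^{b,\gamma}-c\cdot 1,\tag{2}$$
$$I(b;\gamma+c)=I(b;\gamma)+cp,\qquad p=\pm\int_Lb\pm\int_C\gamma.\tag{3}$$
Here $c$ is a scalar of degree 2. The term $\int_C\gamma$ is absent if $[L]\ne0$.

Give $s$ and $x$ *weight* 1, give $t$, $z$ and $c$ weight 2, and give $Q^\beta$ weight $a\,\omega(\beta)$. Boundary and interior legs have weights 1 and 2. For large $a$, Gromov compactness and stability imply that every term of $\mathbf M$ has weight at least 3. Given $\varepsilon>0$, we can also arrange that $\operatorname{wt}b\ge1$ and $\operatorname{wt}\gamma\ge2$ for all pairs of valuation at least $\varepsilon$. All series below have finitely many terms of bounded weight.

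## 3. Rational counts when all faces are products

**Proposition 3.** *For a system without legs, there are forms $J_K\in\mathcal A^{-\operatorname{vdim}K}([0,1])$, invariant under isomorphisms up to the orientation sign, such that*
$$dJ_K=J_{\partial K},\qquad J_K|_0=\langle K\rangle,\qquad J_K|_1\in\mathbb Q.$$
*Here $J$ is extended linearly to sums and multiplicatively to products.*

**Proof.**

*Step 1: collars and multisections.* Attach an outer collar to each $T$. Locally this replaces $\mathbb R^i\times[0,\infty)^j$ by $\mathbb R^i\times[-1,\infty)^j$. The result $T^+$ is the union of the *pieces* $(\partial^jT\times[-1,0]^j)/S_j$. Pull back $E,\mathfrak s,\eta,U$ along the proper retraction $r\colon T^+\to T$. This construction commutes with boundaries, products and reductions. Sections will be continuous, and smooth on each piece, so Stokes' theorem applies to their pullbacks of $\eta$.

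A *multisection* is, locally in an orbifold chart, an invariant finite formal sum $\sum w_i[\sigma_i]$ of germs of sections. The weights $w_i$ are positive rationals with sum 1. Put $\sigma^*\eta=\sum w_i\sigma_i^*\eta$. Let $Z(\sigma)$ be the closed set on which some branch takes a value in $U$.

Sums and products of multisections use all combinations of branches. Multisections lift along reductions by $\sigma_i\mapsto(\pi^*\sigma_i,\tau)$.

We need one general position fact.

$(*)$ *If $Z(\rho)$ is a compact subset of the interior of $T^+$, there is a multisection $\nu$, compactly supported in the interior, such that every branch of $\rho+\nu$ is transverse to zero on every stratum of every piece.*

To see this, choose finitely many orbifold charts in the interior, with groups $G_i$ and equivariant trivialisations of $E$. Choose invariant bump functions $f_i$ in them such that the sets $\{f_i\ne0\}$ cover $Z(\rho)$. For vectors $v_i$ in the fibres, let $\nu$ be the sum of the multisections $|G_i|^{-1}\sum_{g\in G_i}[f_i\,gv_i]$. Where some $f_i\ne0$, each branch of $\rho+\nu$ is submersive in the parameters $(v_i)$. Elsewhere it is nonzero. Sard's theorem gives $(*)$.

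*Step 2: the perturbation.* We construct isomorphism-invariant multisections $\sigma_K$ over $T^+\times[0,1]$, where $u$ is the coordinate on $[0,1]$, with these properties:

1. $\sigma_K=[\mathfrak s]$ at $u=0$.
2. On each face, $\sigma_K$ is the lift of the product of the multisections of the factors.
3. For some $\delta>0$, it is independent of each collar coordinate while that coordinate lies in $[-1,-1+\delta)$.
4. $Z(\sigma_K)$ is compact.
5. If $\operatorname{vdim}K<0$, then $Z(\sigma_K)$ does not meet $u=1$.

We induct on $\dim T$, treating one $K$ in each isomorphism class and working on $T/\operatorname{Aut}K$. All factors of faces have smaller dimension, so property 2 prescribes a multisection $\sigma_\partial$ on the boundary. By (R1) and property 4 for the factors, $Z(\sigma_\partial)$ is compact.

By (S2) and property 2 for the factors, the two restrictions of $\sigma_\partial$ to each codimension-two corner agree. By property 3 for the factors, $\sigma_\partial$ therefore extends to a $\delta$-neighbourhood of the boundary, constantly in the collar coordinates. Indeed, where two collars overlap, both extensions are pulled back from the corner.

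Choose $\theta_0\colon[-1,0]\to[0,1]$ equal to 1 near $-1$ and supported in $[-1,-1+\delta)$. Put $\theta=1-\prod_i(1-\theta_0(v_i))$, where the $v_i$ are now the collar coordinates. Define
$$\sigma(q,u)=\sigma_\partial(q,\theta(q)u)$$
on the neighbourhood, and $\sigma=[\mathfrak s]$ elsewhere. Properties 1–3 hold. Property 4 holds because $Z(\sigma)$ lies over the union of $\mathfrak s^{-1}(U)$ and the image of $Z(\sigma_\partial)$ in $T$. If $\operatorname{vdim}K\ge0$, take $\sigma_K=\sigma$.

Suppose $\operatorname{vdim}K\le0$. Each face then has a factor of negative virtual dimension. By property 5 and (R1), $Z(\sigma|_{u=1})$ misses the boundary. So $(*)$ applies to $\rho=\sigma|_{u=1}$ and gives $\nu$.

If $\operatorname{vdim}K<0$, no branch of $\rho+\nu$ vanishes. Take
$$\sigma_K=(1+u\lambda)(\sigma+u\nu),$$
where the function $\lambda\ge0$ is compactly supported in the interior and is large on the compact set $Z(\rho+\nu)$. Since $U$ is star-shaped and proper over $T$, property 5 holds. Properties 1–4 are preserved.

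*Step 3: the counts.* Put $J_K=\int_{T^+}\sigma_K^*\eta$. At $u=0$ the collar pieces contribute zero, so $J_K|_0=\langle K\rangle$. Stokes' theorem, property 2, (R2) and Fubini's theorem give $dJ_K=J_{\partial K}$.

The value $J_K|_1$ vanishes unless $\operatorname{vdim}K=0$. In that case take $\rho$ and $\nu$ as above. By Stokes' theorem,
$$J_K|_1=\int_{T^+}(\lambda(\rho+\nu))^*\eta$$
for every constant $\lambda\ge1$, since all supports stay in a compact subset of the interior. As $\lambda\to\infty$, the integrand concentrates at the finitely many nondegenerate zeros of the branches. A zero with isotropy group $G$, on a branch of weight $w$, contributes $\pm w/|G|$. The sum is rational. ∎

## 4. Proof of Theorem 2

### A propagator made of charts

Choose vector fields spanning every tangent space of $L$. Let $\phi_w$ be the time-one flow of their linear combination with coefficients $w\in\mathbb R^m$. On a small open ball $D$, the map $w\mapsto\phi_w(q)$ is a submersion for every $q\in L$. Let $\mathbb D$ be the chart with thickening $D$, bundle $\mathbb R^m$, section $w$, and Thom form supported in a smaller closed ball $U$. It reduces to a point with degree 1.

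For $f\colon Y\to L$, let $Y^\flat=Y\times\mathbb D$, with the submersive leg $(y,w)\mapsto\phi_w(f(y))$. Do the same for maps to $X$. For maps to $L\times L$, use one copy of $\mathbb D$ for each factor.

Choose $H_i\to L$ and $Y_j\to X$ as in (B). We include $L$ and a point among the $H_i$, and take $Y_0=X$. Pushing forward the pulled-back Thom forms of $H_i^\flat$ and $Y_j^\flat$ gives closed forms $h_i$ and $e_j$. They represent rational bases of cohomology, and $e_0=1$.

By (B) applied to $L\times L$, there is a compact oriented bordism $B$ from a positive multiple of the diagonal to a union of manifolds $M\times H_i\times H_j$. Divide $B^\flat$ by this multiple and average over the exchange of the legs. The result has boundary $\Delta^\flat-\mathsf H$, where
$$\mathsf H=\sum g^{ij}H_i^\flat\times H_j^\flat,\qquad g^{ij}\in\mathbb Q.$$

Next let $\mathrm{Cyl}=[0,1]\times L\times\mathbb D^2$, with legs $(v,q,w,w')\mapsto(\phi_{vw}(q),\phi_{vw'}(q))$. Each leg is a submersion on every stratum. The face $v=1$ is $\Delta^\flat$, and the face $v=0$ reduces to $\Delta$. Adding this cylinder, suitably oriented, gives a symmetric rational sum of kernels $P$ of degree zero with
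$$\partial P=\Delta-\mathsf H.\tag{4}$$
None of these kernels has codimension-two corners.

### The sum over trees

For a finite tree $\Theta$, put $\mathbf M$ at each vertex and $P$ on each edge. Attach the ends of the edges to distinct boundary legs in all possible ways, and call the result $\Theta(\mathbf M,P)$. These fibre products are transverse: choose a root and attach one factor at a time along a submersive leg of the new factor. Set
$$\mathbf V=\sum_\Theta\frac{\Theta(\mathbf M,P)}{|\operatorname{Aut}\Theta|},\qquad V=\langle\mathbf V\rangle.$$
A tree with $j$ vertices has weight at least $j+2$, so the sum converges.

The trees with one marked edge carrying a kernel $\kappa$ sum to $\frac12(\mathbf V,\mathbf V)_\kappa$. By (4), applying $\partial$ to the edges gives $\frac12(\mathbf V,\mathbf V)_{\Delta-\mathsf H}$. By (1), applying it to the vertices gives $-\frac12(\mathbf V,\mathbf V)_\Delta+\mathbf N$. The term $\mathbf N$ occurs only for the one-vertex tree, since it has no boundary legs. Hence
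$$\partial\mathbf V+\tfrac12(\mathbf V,\mathbf V)_{\mathsf H}=\mathbf N.\tag{5}$$

Now attach $\sum x_iH_i^\flat$ to every remaining boundary leg and $\sum z_jY_j^\flat$ to every interior leg. This gives a series $\boldsymbol\Psi$ in $x,z,Q$. Its coefficients are finite rational sums of charts without legs. Write $\{f,g\}=\sum\pm g^{ij}\,\partial_{x_i}f\,\partial_{x_j}g$ for the bracket induced by $\mathsf H$. The attached charts have no boundary, so (5) becomes
$$\partial\boldsymbol\Psi+\tfrac12\{\boldsymbol\Psi,\boldsymbol\Psi\}=\mathbf N(z).\tag{6}$$
The multiplication in this bracket is the direct product of charts. The potential in Theorem 2 is
$$\Psi(x,z)=\langle\boldsymbol\Psi\rangle=V\Big(\sum x_ih_i;\sum z_je_j\Big).\tag{7}$$

**Lemma 4.** *The charts in (6) belong to a system without legs.*

**Proof.** Take the fibre products of all trees decorated as follows. Vertices carry members of the original system. Edges carry $\Delta$, $\Delta^\flat$, $\mathrm{Cyl}$, or $B^\flat$ in either direction. Legs are closed off by the $H_i^\flat$ and $Y_j^\flat$. Include also the closed manifolds $M$ that occur in faces. The isomorphisms are those of decorated trees.

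A face of such a chart comes from a face of one vertex or one edge. Apply the reduction of that face. At a vertex, this replaces the decoration, splits the vertex into two joined by $\Delta$, or splits off a factor $M$. On an edge, it replaces the decoration by $\Delta$ or $\Delta^\flat$, or by $M\times H_i^\flat\times H_j^\flat$. In the last case the target is the product of $M$ and two decorated trees. This proves (S1).

Reductions in two different factors commute. A codimension-two corner within one factor lies in a vertex, where (S2) holds by (I1). This proves (S2). ∎

### Changing coordinates

**Lemma 5.** *Let $\tilde f=f_u+du\,g_u$ be a homogeneous series in $x$ and further parameters, of weight at least 3, with coefficients in $\mathcal A([0,1])$. Suppose that*
$$d\tilde f+\tfrac12\{\tilde f,\tilde f\}=\tilde N$$
*is independent of $x$. Then*
$$f_0=f_1\circ\varphi-\int_0^1\tilde N$$
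*for an invertible substitution $\varphi(x)=x+(\text{weight}\ge2)$ fixing the parameters.*

**Proof.** The $du$-component of the equation has the form
$$\partial_uf_u+\sum_i v^i_u\,\partial_{x_i}f_u=n_u.$$
Here $n_u$ is independent of $x$, and $v_u^i$ is a linear combination of the $\partial_{x_j}g_u$. In particular, $v_u^i$ has weight at least 2. Picard iteration, which converges weight by weight, solves $\dot\varphi_u=v_u(\varphi_u)$ with $\varphi_0=x$. Then $\frac d{du}f_u(\varphi_u)=n_u$. Take $\varphi=\varphi_1$. ∎

Apply Proposition 3 to the system of Lemma 4. By (6), the series $\tilde f=J_{\boldsymbol\Psi}$ satisfies the hypothesis of Lemma 5, with $\tilde N=J_{\mathbf N(z)}$. We have $f_0=\Psi$, and $\Psi^{\mathbb Q}:=f_1$ has rational coefficients. This proves Theorem 2. ∎

## 5. The invariants as critical values

The perturbations of Section 3 need not respect forgetful maps, and hence need not respect the unit. We encode the weak Maurer–Cartan equation and the value of $\int_Lb$ using the additional variable $c$.

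Specialise $Q^\beta$ to $\chi(\partial\beta)Q^{[\beta]}$. Let $z(t)$ be the coordinates of the image of $\sum t_i\Gamma_i$ in $H^*(X)$, and let $z(t)+c$ mean that $c$ is added to $z_0$. Fix the value of $\int_Lb$. This fixes $p$ in (3), because $\int_C\gamma=\sum\pm t_i\int_C\Gamma_i$. Put
$$F(x,c)=\Psi^{\mathbb Q}(x,z(t)+c)-cp\ \in R_\Bbbk[[x,c]].$$
Critical points will have coordinates in $R$, of the appropriate degrees, with $\operatorname{wt}x\ge1$ and $\operatorname{wt}c\ge2$.

**Proposition 6.** *Consider weak bounding pairs with the given value of $\int_Lb$, with $\operatorname{wt}b\ge1$ and $\operatorname{wt}\gamma\ge2$.*

*(i) If $[L]=0$, their values $S(b;\gamma)$ are exactly the critical values of $F$.*

*(ii) If $[L]\ne0$, then $c_0$ lies in $R_{\mathbb Q}\cap R^{cl}$ and is the same for all pairs. Each $S(b;\gamma)$ is congruent modulo $R^{cl}$ to a critical value of $F(\cdot,c_0)$.*

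*In both cases, the coordinate of the critical point along $H^n(L)$ is $\pm\int_Lb+(\text{weight}\ge2)$.*

**Proof.**

*Tree identities.* Given a form $y$ of degree 1 and weight at least 1, the equation
$$b=y+P^\sharp I'(b)$$
has a unique solution of weight at least 1, by iteration. With $\alpha=I'(b)$, we have
$$V'(y)=\alpha,\qquad V(y)=I(b)-\tfrac12\alpha(P^\sharp\alpha),\qquad D_\gamma V(y)=D_\gamma I(b).\tag{8}$$
The first and third identities follow by rooting each tree at the differentiated leg. For the second, trees with a marked vertex sum to $I(b)$, and trees with a marked edge sum to $\frac12\alpha(P^\sharp\alpha)$. Every tree has one more vertex than it has edges.

*From a bounding pair to a critical point.* By (2), $c_0$ has weight at least 2, since $db$ has no component of form degree zero. Work at the bulk parameter $\gamma+c_0$. By (2) again, $\alpha=I'(b)$ satisfies $\Delta^\sharp\alpha=db$, so $\alpha=-\langle db,\cdot\rangle_L$. Thus $\alpha$ is a closed functional that vanishes on closed forms.

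Put $y=b-P^\sharp\alpha$. By (4),
$$dy=\Delta^\sharp\alpha-(\Delta-\mathsf H)^\sharp\alpha=\mathsf H^\sharp\alpha=0.$$
Hence $\alpha(y)=0$. Equations (8) and (3) now give
$$V(y;\gamma+c_0)=I(b;\gamma+c_0)-\tfrac12\alpha(b)=S(b;\gamma)+c_0p.$$
They also give $V'(y)(h_i)=0$ for all $i$, and $\partial_cV(y;\gamma+c)|_{c=c_0}=p$.

Write
$$y=\sum x_i^*h_i+d\xi,\qquad \gamma=\sum z_j(t)e_j+d\zeta,$$
where $\operatorname{wt}\xi\ge1$, $\operatorname{wt}\zeta\ge2$, and $\zeta$ has coefficients in $R^{cl}$. Consider
$$\tilde f(x,c)=V\Big(\sum x_ih_i+d(u\xi);\ \sum z_j(t)e_j+c+d(u\zeta)\Big).$$
Here $d$ includes the differential in $u$. We have shown that $(x^*,c_0)$ is a critical point of $f_1-cp$, with value $S(b;\gamma)$. At the other end, $f_0=\Psi(x,z(t)+c)$.

Both inputs of $\tilde f$ are closed, so (5) shows that Lemma 5 applies. Together with Theorem 2, it identifies $f_1-cp$ with $F$ by a substitution $x\mapsto x+(\text{weight}\ge2)$, up to a term independent of $x$. That term vanishes when $[L]=0$. This proves one inclusion in (i). The last assertion of the proposition follows because $\operatorname{wt}(b-y)\ge2$.

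*The case $[L]\ne0$.* For closed $\gamma$, equation (1) reads
$$\tfrac12\langle\mathfrak m_0^{b,\gamma},\mathfrak m_0^{b,\gamma}\rangle_L=\pm\int_L\mathfrak q^\gamma_{\emptyset,0}.$$
Choose a closed form $\vartheta$ with rational class and $\int_L\vartheta=1$. Differentiate in the direction $\vartheta$ at $\gamma+c_0$, where $\mathfrak m_0=0$. By the fundamental class property,
$$c_0=\pm\int_L\mathfrak q^\gamma_{\emptyset,1}(\vartheta),$$
as in [ST2, Theorem 2]. The coefficients on the right are rational combinations of closed Gromov–Witten invariants of rational classes. So $c_0\in R_{\mathbb Q}\cap R^{cl}$, independently of the pair. At $c=c_0$, the term independent of $x$ above lies in $R^{cl}$, because it comes from $\mathbf N$. This proves (ii).

*The converse in (i).* Choose $\gamma$ linear in $t$, and use the same substitutions with $\xi=0$. A critical point of $F$ gives a critical point $(x^*,c_0)$ of $V(\sum x_ih_i;\gamma+c)-cp$.

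Put $y=\sum x_i^*h_i$, and define $b$ and $\alpha$ as in (8), at the bulk parameter $\gamma+c_0$. Then $\mathsf H^\sharp\alpha=0$. By (4), the curvature $\mathfrak m=db-\Delta^\sharp\alpha$ equals $P^\sharp(\partial\alpha)$, where $\partial\alpha=-\alpha\circ d$. Differentiating (1) in $b$ gives $\partial\alpha=\pm I''(b)(\mathfrak m,\cdot)$. Therefore
$$\mathfrak m=\pm P^\sharp I''(b)(\mathfrak m,\cdot).$$
Since $I''(b)$ raises weight by at least 1, we get $\mathfrak m=0$.

By (2), $(b,\gamma)$ is a weak bounding pair. By (3) and (8), criticality in $c$ says that $\int_Lb$ has the prescribed value. The computation above shows that the critical value is $S(b;\gamma)$. ∎

## 6. Proof of Theorem 1

**Lemma 7.** *A series $G\in R[[y_1,\dots,y_m]]$ in graded variables has finitely many critical values on the set of points with all $\operatorname{wt}y_i\ge1$.*

**Proof.** Write $R=R_0\otimes\bigwedge[\theta]$, where $\theta$ denotes the finitely many odd variables among $s$ and $t$. Expand
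$$y_i=\sum_Ay_{iA}\theta^A,\qquad G(y)=\sum_AG_A\theta^A.$$
At a critical point of $G$, each $G_A$ is critical in the commuting variables $y_{iA'}$. Each $G_A$ is polynomial in the variables with $A'\ne\emptyset$. It therefore converges on the polydisc given by $\operatorname{wt}y_{i\emptyset}\ge1$ and $\operatorname{wt}y_{iA'}\ge0$.

The characters of the torsion subgroup of $\Pi$ split $R_0$ into finitely many factors. On each factor, weight is a valuation, because the associated graded ring is a subring of a Laurent polynomial ring. Embed each factor in a complete valued field $\mathbb F$ containing an element of valuation 1. After rescaling the variables, it suffices to show that an element $f$ of a Tate algebra $\mathcal T$ over $\mathbb F$ has finitely many critical values.

Let $\mathfrak j\subset\mathcal T$ be the Jacobian ideal of $f$. Take a critical point with maximal ideal $\mathfrak n$ and value $v$. In characteristic zero, a formal power series without constant term lies in the radical of its Jacobian ideal [HS, §7.1]. By faithful flatness of completion, a power of $f-v$ lies in $\mathfrak j\mathcal T_{\mathfrak n}$.

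Thus $f-v$ lies in a minimal prime over $\mathfrak j$. There are finitely many such primes, because $\mathcal T$ is Noetherian. Each contains $f-v$ for at most one $v$. ∎

**Part (c).** The series $F$ is the same for all the pairs in question. Apply Proposition 6 and Lemma 7.

**Part (a).** Let $v\in R$ be the critical value supplied by Proposition 6. The group $\operatorname{Aut}(\mathbb C/\Bbbk)$ acts on $R$ coefficientwise and preserves degrees and weights. It fixes $F$, and it fixes $c_0$ when $[L]\ne0$. So it permutes the critical values, and the orbit of $v$ is finite by Lemma 7.

Every coefficient of $v$ has finite orbit and is therefore algebraic over $\Bbbk$. Let $\mathbb K$ be the field these coefficients generate over $\Bbbk$. Every $\Bbbk$-embedding $\mathbb K\to\mathbb C$ extends to an automorphism of $\mathbb C$ and is determined by the image of $v$. Hence there are finitely many such embeddings, and $[\mathbb K:\Bbbk]<\infty$.

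**Part (d).** The automorphism $g$ carries $F$ to the corresponding series for $g\circ\chi$ and $g\int_Lb$. It carries critical values to critical values. Apply Proposition 6(i) to both series.

**Part (b).** Now $H^*(L)$ has two coordinates. They are $x_0$, which is odd, along $H^0(L)$, and $x_n$ along $H^n(L)$.

Suppose first that $[L]=0$. The series $\Psi$ and $\Psi^{\mathbb Q}$ agree below weight 4. In that range, only single energy-zero vertices can involve $x$ or $c$. The vertex with three boundary legs contributes a multiple of $x_0^2x_n=0$. The vertex with one leg of each kind contributes $\pm\int_L\gamma\wedge y$, where $y=\sum x_ih_i$. So the equations $\partial_cF=\partial_{x_n}F=0$ have the form
$$x_n=\pm p+A_1(x,c),\qquad c=-z_0(t)+A_2(x,c),$$
with $\operatorname{wt}A_1\ge2$ and $\operatorname{wt}A_2\ge3$.

Iteration gives a unique solution $(x_n,c)$ for each $x_0$, given by elements of $R_\Bbbk[x_0]$. Substituting it into $F$ gives $G_0+x_0G_1$, with $G_0,G_1\in R_\Bbbk$. At a critical point of $F$, the chain rule forces $G_1=0$. The critical value is therefore $G_0\in R_\Bbbk$.

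Suppose now that $[L]\ne0$. Write
$$F(x,c_0)=F_0(x_n)+x_0F_1(x_n)-c_0p.$$
The series $F_0$ and $F_1$ are defined over $\Bbbk$ and do not involve $s$. Since $b$ is point-like, the critical point of Proposition 6 has $x_n^*=\pm s+(\text{weight}\ge2)$. The substitution $x_n\mapsto x_n^*$ is injective on series not involving $s$, as one sees from the terms of lowest weight.

Criticality in $x_0$ gives $F_1(x_n^*)=0$, so $F_1=0$. Criticality in $x_n$ then shows in the same way that $F_0$ is constant. The critical value is $F_0(0)-c_0p\in R_\Bbbk$. ∎
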